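# Stochastic Predictive Control without Stability Constraints: When Is a Long Horizon Enough?

Claude

*Autonomous unpublished manuscript*

**Abstract**—This article studies receding horizon control of linear plants with bounded inputs, additive noise and Bernoulli dropouts, when the cost is quadratic and no stability constraint is imposed. The outcome is governed by the size $n$ of the largest Jordan block on the unit circle. If $n=1$, every sufficiently long horizon gives mean square boundedness, for all input bounds and all positive transmission probabilities. If $n\ge3$, every sufficiently long horizon fails: under Gaussian noise the state diverges almost surely, and its mean square grows faster than with no control. The size $n=2$ is critical. For the double integrator we locate, up to an additive constant, the horizon at which each moment becomes bounded. We also give a plant with $n=2$ that diverges for every horizon.

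**Index Terms**—model predictive control, stochastic control, bounded inputs, packet dropouts, global stability.

## I. Introduction

Stability of a predictive controller is usually obtained in one of two ways. One adds terminal conditions or constraints designed for the purpose [5], or one takes the horizon long enough [6], [7]. The second way leaves the performance objective untouched. For marginally unstable plants with bounded inputs, however, it gives semiglobal guarantees, in which the horizon depends on a bounded set of states. Unbounded noise drives the state out of every such set.

Work on stochastic predictive control with hard input bounds has therefore taken the first way. Building on [2], the schemes in [1], [3], [4] add a drift constraint to the optimization problem and assume that the plant is Lyapunov stable. Mishra, Chatterjee and Quevedo [1] obtain mean square boundedness in this manner for any input bound and any positive transmission probability. Other approaches use a nonquadratic terminal cost [8], stochastic Lyapunov conditions [9], or tubes that account for saturation [10]; see also [11] on random input losses. Two basic questions remain. Is the drift constraint needed, or would minimizing the cost suffice? And can a long horizon handle plants that are not Lyapunov stable?

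The closest negative results concern saturated linear feedback. Fuller [12] and Sussmann and Yang [13] showed that it cannot globally stabilize a single-input chain of three or more integrators in continuous time. Nonlinear bounded feedback has no such limitation [14]; for stochastic disturbances see [15]. Chitour [16] stabilized the complex double integrator by a suitably chosen saturated linear feedback. For queueing networks, Chen and Meyn [17] observed that value iteration can produce destabilizing policies. We know of no answer to the two questions above for general linear plants.

Let $n$ be the size of the largest Jordan block on the unit circle. The contributions are the following.

- For $n=1$ the drift constraint is unnecessary. All long horizons stabilize, and the required length does not depend on the input bound, the noise or the channel.
- For $n\ge3$ all long horizons fail, for every plant and every admissible choice of weights. Any number of inputs and any unit-circle eigenvalues are allowed. The failure persists without noise and for horizons that grow sublinearly in time.
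- For $n=2$ both outcomes occur. The double integrator has an explicit critical horizon for each moment, so no long horizon keeps all moments bounded under Gaussian noise.

We borrow the fluid-limit approach to transience from [18], a last-exit argument from [19], and power-type Lyapunov functions from [20].

Section II describes the controller, Section III states the results, and Section IV explains the mechanism behind them. Section V gives examples and Section VI concludes. All proofs are collected in the Appendix.

We write $\|\cdot\|$ for the Euclidean norm, $v^{(i)}$ for the $i$th component of a vector $v$, and $\partial\Psi$ for the subdifferential of a convex function $\Psi$. Unsubscripted constants $c,C>0$ may change from line to line.

## II. Problem Setup

### A. Dynamics and objective function

Consider the plant
$$x_{t+1}=Ax_t+B\nu_tu_t+w_t,\qquad x_t\in\mathbb R^d, \tag{1}$$
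where

- $u_t\in\mathbb U:=\{u\in\mathbb R^m:\|u\|_\infty\le U\}$ with $U>0$;
- $(w_t)$ is i.i.d. with mean zero and finite variance, and $w_t=0$ is allowed;
- $(\nu_t)$ is i.i.d. Bernoulli with mean $p\in(0,1]$, independent of $(w_t)$;
- $x_0$ is deterministic and the state is measured exactly.

Let $\mathcal F_t$ be the information available at time $t$. Given $Q,Q_f\succeq0$, $R\succ0$ and a horizon $N$, the objective at time $t$ is
$$\mathbb E\Big[\sum_{k=0}^{N-1}\big(x_{t+k}^\top Qx_{t+k}+\nu_{t+k}u_{t+k}^\top Ru_{t+k}\big)+x_{t+N}^\top Q_fx_{t+N}\,\Big|\,x_t\Big]. \tag{2}$$

**Assumption 1.** The pair $(A,B)$ is stabilizable, $(Q^{1/2},A)$ is detectable, and $A$ has spectral radius one.

This assumption holds throughout. A smaller spectral radius makes every admissible control mean square bounded, and a larger one excludes global stabilization by bounded controls. Let $n\ge1$ be the size of the largest Jordan block of $A$ on the unit circle. Then $n=1$ exactly when $A$ is Lyapunov stable.

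### B. Control policy class

A plan consists of a first move $u_t\in\mathbb U$ and of later moves that are $\mathbb U$-valued causal functions of the noise and the dropouts. The later moves range over a fixed class that does not depend on the first move. Examples are open-loop sequences, the affine saturated disturbance feedback policies of [1], and all causal policies.

The **plain controller** minimizes (2) over plans at every time step and transmits the first move. We assume that a minimizer exists and fix a measurable selection. The results hold for every such class. They also hold for the certainty equivalent controller, which predicts with $w=0$ and $p=1$.

Put $Q_k=Q$ for $k<N-1$ and $Q_{N-1}=Q_f$, and define
$$K_N:=\sum_{k=0}^{N-1}(A^kB)^\top Q_kA^{k+1}. \tag{3}$$

## III. Main Results

### A. Lyapunov stable plants

**Theorem 1.** *Let $n=1$. There is $N_0$, depending only on $A,B,Q,Q_f$, with the following property. If $N\ge N_0$, $r>0$ and $\mathbb E\|w_0\|^{r+2}<\infty$, then the plain controller gives $\sup_t\mathbb E\|x_t\|^r<\infty$ for every initial state.*

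**Remark 1.** The case $r=2$ is the stability conclusion of [1] under the same fourth moment condition. Neither a drift constraint nor symmetry of the noise is used.

### B. Jordan blocks of size at least three

Here the horizon may be chosen online. We allow any $\mathcal F_t$-measurable horizon $N_t$ with
$$N_0\le N_t\le\varphi\big(t+\|x_t\|^{1/n}\big), \tag{4}$$
where $\varphi$ is nondecreasing and $\varphi(s)/s\to0$ as $s\to\infty$. Constant horizons are a special case. Define the divergence event
$$\mathcal D:=\Big\{\liminf_{t\to\infty}\frac{\|x_t\|}{t}>0,\quad\liminf_{t\to\infty}\frac1{t^{2n+1}}\sum_{s<t}\|x_s\|^2>0\Big\}.$$

**Theorem 2.** *Let $n\ge3$. There is $N_0$, depending only on $A,B,Q,Q_f$, such that the following hold for the plain controller under (4).*

1. *There is a nonempty open set of initial states from which $\mathbb P(\mathcal D)\ge1/2$. If $w=0$ and $p=1$, then $\mathcal D$ occurs from every state in this set.*
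2. *If the noise has support $\mathbb R^d$, then $\mathbb P(\mathcal D)>0$ from every initial state. In particular, $\frac1t\sum_{s<t}\mathbb E\|x_s\|^2\ge ct^{2n}$ for all large $t$.*
3. *If in addition the horizon is constant, then $\|x_t\|\to\infty$ almost surely from every initial state.*

**Remark 2.** With $u\equiv0$ one has $\mathbb E\|x_t\|^2=O(t^{2n-1})$. In the long run the controller is therefore worse than no control.

**Remark 3.** There is no conflict with semiglobal stability, since the open set in part 1 recedes as the horizon grows. The time the noise needs to reach that set may be very long, and we do not estimate it.

### C. Jordan blocks of size two

Consider the double integrator with state $x=(q,v)$ and
$$A=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad B=\begin{pmatrix}b\\1\end{pmatrix},\qquad b\in\mathbb R. \tag{5}$$
Detectability means $Q_{11}>0$. By (3),
$$K_N=Q_{11}\big(N^2/2+O(N),\ N^3/3+O(N^2)\big).$$
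Hence for large $N$ we can write $K_N=k_N(1,a_N)$ with $k_N>0$ and $a_N=2N/3+O(1)$.

Let $\sigma^2$ be the variance of the second noise component, and put
$$\mu:=pU,\qquad\bar\sigma^2:=\sigma^2+p(1-p)U^2.$$

**Theorem 3.** *Consider (5) with nondegenerate Gaussian noise and a constant horizon for which $k_N>0$. For every $r>0$ and every initial state,*
$$\begin{aligned}(a_N+b-\tfrac52)\mu^2>(\tfrac r3+\tfrac12)\bar\sigma^2&\ \Longrightarrow\ \sup_t\mathbb E\|x_t\|^r<\infty,\\ (a_N+b+\tfrac12)\mu^2<(\tfrac r3+\tfrac12)\bar\sigma^2&\ \Longrightarrow\ \sup_t\mathbb E\|x_t\|^r=\infty.\end{aligned}$$

**Remark 4.** The critical horizon for the $r$th moment is thus
$$N=\frac{2r+3}{4}\cdot\frac{\sigma^2+p(1-p)U^2}{p^2U^2}+O(1),$$
where the last term depends only on $b,Q,Q_f$. For mean square boundedness the leading factor is $7/4$. For each long horizon, all sufficiently high moments are unbounded.

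Other plants with $n=2$ behave as in Theorem 2.

**Proposition 1.** *Let $\lambda\in\mathbb C$ have modulus one and not be a root of unity. On $\mathbb C^2\cong\mathbb R^4$, with one real input, let*
$$A=\lambda\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad B=\lambda\begin{pmatrix}\mathrm i\\1\end{pmatrix},\qquad Q=Q_f=I.$$
*Then all three conclusions of Theorem 2 hold, with $n=2$, for every constant horizon $N\ge1$.*

## IV. Stability

Far from the origin, the plain controller acts as a relay.

**Lemma 1.** *There is $C$, independent of $N$ and $x$, such that the first move $u$ at state $x$ satisfies*
$$u^{(i)}=-U\operatorname{sign}(K_Nx)^{(i)}\quad\text{whenever }|(K_Nx)^{(i)}|>CN^{2n}.$$

To describe the relay for long horizons, collect all unit-circle blocks of size $n$. The real Jordan form gives coordinates $x=(z^0,\dots,z^{n-1},\zeta)$, with $z^j\in\mathbb R^\ell$, in which
$$z^j_{t+1}=S\big(z^j_t+z^{j+1}_t+B_j\nu_tu_t+w^j_t\big),\qquad \zeta_{t+1}=A'\zeta_t+B'\nu_tu_t+w'_t. \tag{6}$$
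Here $z^n:=0$, the matrix $S$ is orthogonal, and $w^j_t,w'_t$ are linear images of $w_t$. Also $\|A'^k\|\le C(1+k)^{n-2}$ if $n\ge2$, and $A'$ is Schur stable if $n=1$. Put $G:=B_{n-1}$. Since $z^{n-1}$ evolves autonomously, stabilizability makes $(S,G)$ controllable.

**Lemma 2.** *The coordinates (6) can be chosen so that, for all $N$ and $x$, the first move satisfies*
$$\|G^\top z^0\|_1+\langle G^\top z^0,u/U\rangle\le C_0\Big(\frac{\|z^0\|}{N}+\sum_{j=1}^{n-1}N^j\|z^j\|+\max_{k\le N}\|A'^k\zeta\|\Big)+C_1N^n. \tag{7}$$
*The coordinates and $C_0$ depend only on $A,B,Q,Q_f$, and $C_1$ is independent of $N$ and $x$.*

So the controller pushes against $z^0$, while the input enters through $z^{n-1}$. For $n=1$ these are the same variable and the push is damping. For larger $n$ it reaches $z^0$ only through a chain of integrations. To analyze this, define
$$\Psi(y):=\lim_{t\to\infty}\frac1t\sum_{s<t}\|G^\top S^sy\|_1.$$
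The limit exists because the summand is almost periodic. The function $\Psi$ is $S$-invariant, and it is a norm by controllability.

In a frame rotating with $S$, large excursions follow the limit system
$$q^{[n]}(s)\in-\partial\Psi(\Theta q(s))\quad\text{for a.e. }s, \tag{8}$$
where $q^{[j]}$ is the $j$th derivative of $q$. The matrix $\Theta$ is orthogonal and commutes with $S$. It equals $I$ except in Proposition 1.

The state of (8) is $\xi=(\xi^0,\dots,\xi^{n-1})=(q,\dots,q^{[n-1]})$. We use the dilations $\xi^j\mapsto T^{n-j}\xi^j$ and the gauge
$$\rho(\xi):=\max_j\|\xi^j\|^{1/(n-j)}.$$

**Definition 1.** An *escape certificate* for (8) is a pair of continuous functions $\Gamma,H$ of $\xi$ such that:

- both are invariant when $S$ is applied to every block, and they are homogeneous of degrees $n+1$ and $n$, respectively, under the dilations;
- along every solution, $H$ is constant and $\Gamma$ is absolutely continuous with $\dot\Gamma\ge c\|q\|-H$, for a fixed $c>0$;
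- some point has $\Gamma>0$ and $H\le0$.

**Lemma 3.** *If $n\ge3$ and $\Theta=I$, an escape certificate exists for every $S$-invariant norm $\Psi$.*

The next lemma transfers the instability of (8) to perturbed discrete trajectories.

**Lemma 4.** *Given an escape certificate, there are $\tau,\delta,\varepsilon,c_*>0$ with the following property. Let $\mathcal C:=\{\Gamma\ge0,\ H\le\delta\rho^n\}$. Suppose $\xi_{t_0}\in\mathcal C$ and $T:=\rho(\xi_{t_0})\ge1/\varepsilon$, and put $t_1:=t_0+\lceil\tau T\rceil$. Suppose that for $t_0\le t<t_1$ and $0\le j<n$,*
$$\xi^j_{t+1}=\xi^j_t+\xi^{j+1}_t+e^j_t,\qquad\Big\|\sum_{s=t_0}^te^j_s\Big\|\le\varepsilon T^{n-j}, \tag{9}$$
*where $\xi^n_t:=S^{-t}G\tilde u_t$ with $\|\tilde u_t\|_\infty\le1$, and that*
$$\langle\Theta\xi^0_t,\xi^n_t\rangle+\|G^\top S^t\Theta\xi^0_t\|_1\le\varepsilon\big(\|\xi^0_t\|+T^n\big). \tag{10}$$
*Then $\xi_{t_1}\in\mathcal C$, and*
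$$2T\le\rho(\xi_{t_1})\le T/c_*,\qquad\min_{t_0\le t\le t_1}\rho(\xi_t)\ge c_*T,\qquad\sum_{t_0\le t<t_1}\|\xi^0_t\|^2\ge c_*T^{2n+1}.$$

For $n=2$ and $\Theta=I$, system (8) conserves the positive energy $\Psi(q)+\|\dot q\|^2/2$. Stability then depends on smaller effects. In Theorem 3, a damping proportional to $N$ competes with the energy supplied by the noise. In Proposition 1, a phase error of order $1/N$ supplies energy faster than the damping removes it.

## V. Examples

The following examples are computed from the results above.

**Example 1.** Let $A$ be orthogonal, as in the experiments of [1], and let $Q=Q_f=I$. Then $K_N=NB^\top A=NG^\top$, so the term $\|z^0\|/N$ is absent from (7). The proof of Theorem 1 then applies to every $N\ge1$.

**Example 2.** In (5) take $b=0$, $Q=Q_f=\operatorname{diag}(1,0)$, $U=1$, $p=0.8$ and $\sigma^2=10$. For $N\ge2$ we have $k_N>0$ and $a_N=2(N+1)/3$. Also $\frac76\bar\sigma^2/\mu^2\approx18.52$. By Theorem 3, the closed loop is mean square unbounded for $2\le N\le26$ and bounded for $N\ge31$.

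## VI. Conclusion

For quadratic predictive control with bounded inputs, a long horizon makes stability constraints unnecessary when the plant is Lyapunov stable. It cannot replace them when the plant has a unit-circle Jordan block of size three or more. For size two we have shown that both outcomes occur and have found the threshold for the double integrator. A classification of all plants with $n=2$ remains open. The results keep the weights fixed as the horizon grows, and do not cover terminal weights retuned for each horizon.

## VII. Appendix

**Proof of Lemma 1.** Index time from $0$ and hold the later moves fixed as functions of the noise and the dropouts. The gradient of (2) with respect to $u_0$ is
$$2p\,\mathbb E\Big[\sum_{k<N}(A^kB)^\top Q_kx_{k+1}+Ru_0\,\Big|\,\nu_0=1\Big].$$
The noise is centered and independent of $\nu_0$, the inputs are bounded, and $\|A^k\|\le C(1+k)^{n-1}$. Therefore
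$$\big\|\mathbb E[x_{k+1}\mid\nu_0=1]-A^{k+1}x\big\|\le C(1+k)^n,$$
and the gradient equals $2p(K_Nx+O(N^{2n}))$, uniformly over plans. At a minimizer, a component with a nonzero partial derivative lies at the endpoint of $[-U,U]$ of the opposite sign. ∎

**Proof of Lemma 2.** Let $\iota z$ be the state with $z^0=z$ and all other blocks zero, so that $A^k\iota=\iota S^k$. Let $\bar Q$ be the Cesàro mean of the matrices
$$M_k:=(S^k)^\top\iota^\top Q\iota S^k.$$
If $z^\top\bar Qz=0$, the nonnegative almost periodic sequence $z^\top M_kz$ vanishes, and detectability gives $z=0$. Thus $\bar Q\succ0$. Moreover $\bar Q$ commutes with $S$. Replacing each $z^j$ by $\bar Q^{1/2}z^j$ preserves the form (6) and makes $\bar Q=I$.

By (6),
$$A^kB=\tbinom{k}{n-1}\iota S^{k+1}G+E_k,\qquad\sum_{k<N}\|E_k\|=O(N^{n-1}).$$
The matrix $M_k-I$ is a finite sum of terms $\omega^kM_\omega$ with $|\omega|=1$ and $\omega\ne1$. For each such $\omega$, summation by parts gives $\sum_{k<N}\binom k{n-1}\omega^k=O(N^{n-1})$. The terminal term of (3) also contributes $O(N^{n-1})$ to $K_N\iota$. Hence
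$$n!\,N^{-n}K_N\iota=G^\top+O(1/N).$$

If only the block $z^j$ of $x$ is nonzero, then $\|A^kx\|\le CN^j\|z^j\|$ for $k\le N$. Also $\sum_{k<N}\|A^kB\|\le CN^n$. Consequently, with $g:=n!\,N^{-n}K_Nx$, the norm $\|g-G^\top z^0\|_1$ is at most a constant times the bracket in (7).

Lemma 1 gives $\|g\|_1+\langle g,u/U\rangle\le C_1N^n$. The left side is $2$-Lipschitz in $g$ for the norm $\|\cdot\|_1$, and (7) follows. ∎

**Proof of Theorem 1.** Write $z=z^0$. By controllability there is $c_0>0$ with $\sum_{j<\ell}\|G^\top S^jz\|_1\ge c_0\|z\|$ for all $z$. Take $N\ge N_0:=2\ell C_0/c_0$. Constants below may depend on $N$.

From (6) and (7),
$$\mathbb E\big[\|z_{t+1}\|^2-\|z_t\|^2\mid\mathcal F_t\big]\le2pU\Big(-\|G^\top z_t\|_1+\frac{C_0}N\|z_t\|\Big)+C(1+\|\zeta_t\|).$$
For $j\le\ell$ we have $\mathbb E[\|z_{t+j}-S^jz_t\|\mid\mathcal F_t]\le C$ and $\mathbb E[\|\zeta_{t+j}\|\mid\mathcal F_t]\le C(1+\|\zeta_t\|)$. Summing over $\ell$ steps gives
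$$\mathbb E\big[\|z_{t+\ell}\|^2-\|z_t\|^2\mid\mathcal F_t\big]\le-pUc_0\|z_t\|+C(1+\|\zeta_t\|).$$

Put $X_i:=\|z_{i\ell}\|$, $a:=pUc_0/4$ and $Y_i:=X_0+C'(1+\|\zeta_{i\ell}\|)$ with $C'$ large. The inequality $y'-y\le(y'^2-y^2)/(2y)$ shows that
$$\mathbb E[X_{i+1}-X_i\mid\mathcal F_{i\ell}]\le-a\quad\text{on }\{X_i>Y_i\}.$$
The increments of $X$ have bounded conditional moments of order $\gamma:=r+2$. Since $A'$ is Schur stable, $\sup_t\mathbb E\|\zeta_t\|^\gamma<\infty$, and so $\sup_i\mathbb EY_i^\gamma<\infty$.

For $y>0$ and $y+\Delta\ge0$,
$$(y+\Delta)^\gamma\le y^\gamma+\gamma y^{\gamma-1}\Delta+C\big(y^{\gamma-2}\Delta^2+|\Delta|^\gamma\big).$$
So for a large constant $L$, the process $(L+X_j+a(j-s)/2)^\gamma$, $j\ge s$, has nonpositive drift whenever $X_j>Y_j$. For $s<i$ let
$$\mathcal A_{s,i}:=\{X_s\le Y_s,\ X_j>Y_j\text{ for }s<j\le i\}.$$
Then
$$\mathbb E\big[(L+X_i+a(i-s)/2)^\gamma;\mathcal A_{s,i}\big]\le\mathbb E\big[(L+X_{s+1}+a/2)^\gamma;X_s\le Y_s\big]\le C.$$
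It follows that $\mathbb E[X_i^r;\mathcal A_{s,i}]\le C(i-s)^{-2}$. As $X_0\le Y_0$, the events $\mathcal A_{s,i}$, $s<i$, cover $\{X_i>Y_i\}$. Hence
$$\mathbb EX_i^r\le\mathbb EY_i^r+C\sum_{j\ge1}j^{-2}.$$
The moment bound on the increments extends this to the intermediate times. ∎

**Proof of Lemma 3.** Write $[i,j]:=\langle q^{[i]},q^{[j]}\rangle$, so that $\frac d{ds}[i,j]=[i+1,j]+[i,j+1]$. Along a solution, almost everywhere,
$$[0,n]=-\Psi(q),\qquad\tfrac d{ds}\Psi(q)=-[1,n].$$
The first identity holds because $\Psi$ is a norm. For the second, the function $s'\mapsto\Psi(q(s'))+\langle q^{[n]}(s),q(s')\rangle$ is nonnegative and vanishes at $s'=s$.

*Case $n=2h+1$.* Take $H=0$ and
$$\Gamma=-\sum_{j=0}^{h-1}(-1)^j[j,n-1-j]-\tfrac{(-1)^h}2[h,h].$$
The derivative telescopes to $\dot\Gamma=-[0,n]=\Psi(q)$.

*Case $n=2h$ with $h$ even.* Take $H=0$ and
$$\Gamma=-\sum_{j=0}^{h-1}(-1)^j[j,n-1-j].$$
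Then $\dot\Gamma=\Psi(q)+[h,h]$.

In both cases $\Gamma>0$ when $\xi^0=-\xi^{n-1}\ne0$ and the other blocks vanish.

*Case $n=2h$ with $h\ge3$ odd.* Take
$$H=\Psi(q)+\sum_{j=1}^{h-1}(-1)^{j-1}[j,n-j]+\tfrac12[h,h],\qquad\Gamma=\sum_{j=1}^{h-1}(-1)^jj\,[j,n-1-j].$$
Telescoping gives $\dot H=\frac d{ds}\Psi(q)+[1,n]=0$ and
$$\dot\Gamma=\sum_{j=1}^{h-1}(-1)^j[j,n-j]+(h-1)[h,h]=\Psi(q)-H+(h-\tfrac12)[h,h].$$
If $\xi^1=y\ne0$, $\xi^{n-2}=\xi^{n-1}=-y$ and the other blocks vanish, then $\Gamma=\|y\|^2$ and $H=-\|y\|^2$.

Invariance and homogeneity are clear in all three cases. ∎

**Proof of Lemma 4.** A curve with $q^{[n]}=f$ solves (8) if and only if, almost everywhere,
$$\langle y,f\rangle+\Psi(y)\ge0\ \text{ for all }y,\qquad\langle\Theta q,f\rangle+\Psi(\Theta q)=0. \tag{11}$$
These conditions bound $f$. They are preserved when $q$ converges uniformly and $f$ converges weakly-∗. So the solutions on a bounded interval with $\rho(\xi(0))=1$ form a compact set for uniform convergence of $\xi$.

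*Step 1: exact solutions.* Consider a solution with $\rho=1$, $\Gamma\ge0$ and $H\le0$ at time $0$. Then $\dot\Gamma\ge c\|q\|$, and $q$ does not vanish identically on any interval $[0,s]$. Hence $\Gamma$ is nondecreasing and is positive for $s>0$. In particular, $\xi$ never vanishes.

Suppose the solution is defined on $[0,\infty)$ and $\Gamma$ stays bounded. Then $\int_0^\infty\|q\|<\infty$. Taylor's formula and the equivalence of norms on polynomials give, for $0<\eta\le1$ and $j<n$,
$$\|q^{[j]}(s)\|\le C\Big(\eta^{-j-1}\int_s^{s+\eta}\|q\|+\eta^{n-j}\Big).$$
Letting $s\to\infty$ and then $\eta\to0$ gives $\xi(s)\to0$. Then $\Gamma\to0$, a contradiction.

By monotonicity of $\Gamma$ and a diagonal compactness argument, there is therefore one $\tau$ such that all these solutions satisfy $\Gamma(\xi(\tau))>\max_{\rho\le2}|\Gamma|$. They thus satisfy the open conditions
$$\Gamma(\xi(\tau))>0,\qquad\rho(\xi(\tau))>2,\qquad\min_{[0,\tau]}\rho(\xi)>0.$$
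By compactness there is $\delta>0$ for which these conditions hold for all solutions starting in $\mathcal C\cap\{\rho=1\}$. For those solutions, conservation of $H$ gives
$$H(\xi(\tau))\le\delta<\delta\rho(\xi(\tau))^n.$$
Compactness also gives $c_*>0$ with $\min_{[0,\tau]}\rho>c_*$, $\rho(\xi(\tau))<1/c_*$ and $\int_0^\tau\|q\|^2>c_*$.

*Step 2: discrete trajectories.* Suppose the lemma fails along a sequence $\varepsilon\to0$, so that $T\to\infty$. By $S$-invariance we may take $t_0=0$. Put $X^j(s):=T^{j-n}\xi^j_{\lfloor sT\rfloor}$ for $0\le j\le n$. The function $X^n$ is bounded, and (9) gives, by downward induction on $j$,
$$X^j(s)=X^j(0)+\int_0^sX^{j+1}+o(1)$$
uniformly, with all $X^j$ bounded. Along a subsequence, $X^n\to f$ weakly-∗ and $X^j\to q^{[j]}$ uniformly for $j<n$. The limit has $q^{[n]}=f$ and starts in $\mathcal C\cap\{\rho=1\}$.

For every fixed $y$ we have $\langle y,\xi^n_t\rangle+\|G^\top S^ty\|_1\ge0$. Averaging over intervals $[s_1T,s_2T]$ yields the first condition of (11).

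Now sum (10) over $t$, divide by $T^{n+1}$, and approximate $\Theta q$ uniformly by step functions. The definition of $\Psi$ gives
$$\int_0^\tau\big(\langle\Theta q,f\rangle+\Psi(\Theta q)\big)\le0.$$
The integrand is nonnegative, so the second condition of (11) holds.

The limit thus solves (8) and satisfies the strict inequalities of Step 1. These imply the conclusions of the lemma far enough along the subsequence, a contradiction. ∎

**Proof of Theorem 2.** Take the certificate of Lemma 3 and the constants of Lemma 4, and let $N_0\ge C_0/\varepsilon$. Put
$$\xi^j_t:=S^{-t}z^j_t/(pU)\quad(j<n),\qquad\tilde u_t:=u_t/U.$$
The recursion in (9) holds with $\|e^j_t\|\le C(1+\|w_t\|)$ for $j\le n-2$, and with
$$e^{n-1}_t=S^{-t}\big(G(\nu_t-p)u_t+w^{n-1}_t\big)/(pU).$$
Thus $M_t:=\sum_{s<t}e_s^{n-1}$ is a martingale whose increments have bounded second moments.

Let $\mathcal O$ be the set of initial states with
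$$\Gamma(\xi_0)>0,\qquad H(\xi_0)<\delta\rho(\xi_0)^n,\qquad\|\zeta_0\|<1,\qquad T_0:=\rho(\xi_0)>T_*,$$
where $T_*$ is a large constant. This set is open and nonempty. Let $\mathcal G$ be the event that, for all $t$,
$$\|M_t\|\le(T_0+t)^{3/4},\qquad\sum_{s<t}\|w_s\|\le(1+\mathbb E\|w_0\|)(T_0+t).$$

The Hájek–Rényi–Chow inequality [21] states that a square integrable martingale starting at zero satisfies
$$\mathbb P\big(\|M_t\|>b_t\text{ for some }t\big)\le\sum_tb_t^{-2}\,\mathbb E\|M_t-M_{t-1}\|^2$$
for positive nondecreasing $b_t$. Apply it to $M_t$ and to $\sum_{s<t}(\|w_s\|-\mathbb E\|w_0\|)$. This gives $\mathbb P(\mathcal G)\ge1-CT_0^{-1/2}$, which exceeds $1/2$ for large $T_*$. If $w=0$ and $p=1$, then $\mathcal G$ is certain.

On $\mathcal G$, equation (6) gives
$$\|z^j_t\|\le C(T_0+t)^{n-j},\qquad\|A'^k\zeta_t\|\le C(T_0+t+k)^{n-1}.$$
Hence $\|x_t\|\le C(T_0+t)^n$, and (4) gives $N_t=o(T_0+t)$. Here and below, $o(\cdot)$ refers to $T_0\to\infty$ and is uniform in $t$. Lemma 2 now yields
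$$\langle\xi^0_t,\xi^n_t\rangle+\|G^\top S^t\xi^0_t\|_1\le\varepsilon\|\xi^0_t\|+o\big((T_0+t)^n\big). \tag{12}$$

Define $t_0=0$, $T_i:=\rho(\xi_{t_i})$ and $t_{i+1}:=t_i+\lceil\tau T_i\rceil$. Suppose inductively that $\xi_{t_i}\in\mathcal C$ and that $T_{j+1}\ge2T_j$ for $j<i$. Then
$$T_0+t_{i+1}\le(2\tau+3)T_i.$$
On the $i$th window, the partial sums of $e^j$ are $O(T_i)$ for $j\le n-2$, and $O(T_i^{3/4})$ for $j=n-1$. So (9) holds there if $T_*$ is large, independently of $i$. Likewise (12) implies (10). Lemma 4 completes the induction step.

On the $i$th window, therefore, $\rho(\xi_t)\ge c_*T_i\ge c(T_0+t)$. This gives $\|x_t\|\ge ct$. For $t_{i+1}\le t<t_{i+2}$ we have $t\le CT_{i+1}\le CT_i/c_*$, and so
$$\sum_{s<t}\|x_s\|^2\ge cT_i^{2n+1}\ge c't^{2n+1}.$$
Thus $\mathcal G\subset\mathcal D$, which proves part 1.

For part 2, apply part 1 from time $1$, with $\varphi(1+\cdot)$ in place of $\varphi$. By full support, $x_1$ lies in the corresponding open set with positive probability. The bound on the expectation follows from Fatou's lemma.

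For part 3, the closed loop is a time-homogeneous Markov chain. By full support, the probability of entering $\mathcal O$ in one step is bounded below on every bounded set. Hence $\mathbb P(\mathcal D\mid\mathcal F_t)$ is bounded below by a positive constant whenever $x_t$ lies in a given ball. By Lévy's zero-one law, $\mathcal D$ occurs almost surely on the event that this ball is visited infinitely often. But $\mathcal D$ excludes that event, so the event has probability zero. ∎

**Proof of Proposition 1.** The plant has the form (6), with $S$ multiplication by $\lambda$, $G^\top z=\operatorname{Re}z$, and no block $\zeta$. Equidistribution gives $\Psi(q)=\frac2\pi|q|$. Since $A^kB=\lambda^{k+1}(k+\mathrm i,1)$,
$$K_N\iota z=\sum_{k<N}\operatorname{Re}\big[(k-\mathrm i)z\big]=N\operatorname{Re}\big[(\tfrac{N-1}2-\mathrm i)z\big].$$
This is a positive multiple of $G^\top\Theta z$, where $\Theta$ is multiplication by a complex number $\vartheta$ with $|\vartheta|=1$ and $\operatorname{Im}\vartheta<0$.

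For fixed $N$, Lemma 1 bounds the left side of (10) by $C(1+|\xi^1_t|)$. On $\mathcal G$ this is $o((T_0+t)^2)$, which replaces (12).

System (8) reads $\ddot q=-\frac2\pi\vartheta q/|q|$ for $q\ne0$. Take $H=0$ and $\Gamma=\operatorname{Im}(\bar q\dot q)$. Then
$$\dot\Gamma=-\tfrac2\pi(\operatorname{Im}\vartheta)|q|,$$
so $(\Gamma,H)$ is an escape certificate. The rest of the proof of Theorem 2 applies unchanged. ∎

We turn to Theorem 3. Write $a=a_N$ and $y=q+av$. By Lemma 1 there is $L$ such that $u=-U\operatorname{sign}y$ when $|y|>L$. Put $\varsigma:=\operatorname{sign}y$ if $|y|>L$, and $\varsigma:=-\operatorname{sign}v$ otherwise. For $\theta\in\{2,-1\}$ define
$$\mathcal E=\mathcal E_\theta:=\tfrac12v^2+\mu\varsigma(y-\theta v),\qquad m_\theta:=\tfrac12\bar\sigma^2-\mu^2(a+b-\theta-\tfrac12).$$
As $\|x\|\to\infty$ we have $\mathcal E\to\infty$, $\mathcal E_2/\mathcal E_{-1}\to1$, $v=O(\sqrt{\mathcal E})$ and $\|x\|=O(\mathcal E)$.

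For $\gamma>1$, set
$$V_{\theta,\gamma}:=\mathcal E^\gamma-\tfrac13\gamma(\gamma-1)\bar\sigma^2\,yv\,\mathcal E^{\gamma-2}$$
outside a large ball, and $V_{\theta,\gamma}:=0$ inside it. Then $V_{\theta,\gamma}\ge0$ and $V_{\theta,\gamma}\sim\mathcal E^\gamma$. Let $P$ be the transition operator of the closed loop.

**Lemma 5.** *As $\|x\|\to\infty$,*
$$\begin{aligned}PV_{2,\gamma}-V_{2,\gamma}&\le\gamma\mathcal E^{\gamma-1}\big(m_2+\tfrac{\gamma-1}3\bar\sigma^2+o(1)\big),\\ PV_{-1,\gamma}-V_{-1,\gamma}&\ge\gamma\mathcal E^{\gamma-1}\big(m_{-1}+\tfrac{\gamma-1}3\bar\sigma^2+o(1)\big).\end{aligned}$$

**Proof.** Let primes denote values after one step, and let $\Delta$ denote increments. Write $v'=v+\alpha$ and $y'=y+v+\beta$. Then $\alpha,\beta=O(1+\|w\|)$, $\mathbb E\alpha=pu$ and $\mathbb E\beta=(a+b)pu$.

We restrict to the event $\|w\|\le\mathcal E^{1/10}$. By Gaussian tails, this changes every expectation below by less than any power of $1/\mathcal E$. Let $\chi$ be the probability that this event occurs and $\varsigma'\ne\varsigma$. We have $\Delta\mathcal E=D+J$, where
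$$D=v(\alpha+\mu\varsigma)+\tfrac12\alpha^2+\mu\varsigma(\beta-\theta\alpha),\qquad J=2\mu\varsigma'(y'-\theta v')\,\mathbf 1_{\{\varsigma'\ne\varsigma\}}.$$

*Suppose $|y|>L$.* Then $\mathbb ED=m_\theta+o(1)$ and $\mathbb ED^2=\bar\sigma^2v^2+O(\sqrt{\mathcal E})$.

If $\varsigma'\ne\varsigma$, then $\varsigma y'\le L<\varsigma y$. Hence $\varsigma(v+\beta)<0$ and $|y|\le L+|v|+|\beta|$. This forces $|v|\sim\sqrt{2\mathcal E}$ and $\operatorname{sign}v=\operatorname{sign}v'=-\varsigma$. By the definition of $\varsigma'$, it follows that $|y'|>L$ and $0\le\varsigma'y'\le|v|+|\beta|$. So on this event $J\le-\mu\sqrt{\mathcal E}$ for $\theta=2$, and $J\ge\mu\sqrt{\mathcal E}$ for $\theta=-1$.

*Suppose $|y|\le L$.* Then $|v|\sim\sqrt{2\mathcal E}$ and $\varsigma'=\operatorname{sign}v=-\varsigma$, so $\chi=1-o(1)$. Moreover
$$J=2\mu(1-\theta)|v|+O(\mathcal E^{1/10}),\qquad\mathbb ED=puv-\mu|v|+O(1),$$
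and $puv-\mu|v|\in[-2\mu|v|,0]$.

In both cases $|\Delta\mathcal E|\le C\sqrt{\mathcal E}(1+\|w\|)$, and
$$\mathbb E\Delta\mathcal E=m_\theta+\kappa_\theta+o(1),\qquad\mathbb E(\Delta\mathcal E)^2=\bar\sigma^2v^2+O\big(\sqrt{\mathcal E}+\chi\mathcal E^{11/10}\big),$$
where
$$\kappa_2\le-\mu\chi\sqrt{\mathcal E},\qquad\kappa_{-1}\ge\mu\chi\sqrt{\mathcal E},\qquad\kappa_\theta=O(\chi\sqrt{\mathcal E}).$$
Taylor's formula gives
$$\mathbb E\Delta(\mathcal E^\gamma)=\gamma\mathcal E^{\gamma-1}\Big(m_\theta+\kappa_\theta+\frac{(\gamma-1)\bar\sigma^2v^2}{2\mathcal E}+O(\chi\mathcal E^{1/10})+o(1)\Big).$$

For the correction term, $yv=O(\mathcal E^{3/2})$ and $|\Delta(yv)|\le C\mathcal E(1+\|w\|)$. Also
$$\mathbb E\Delta(yv)=v^2-\mu|y|+O(\sqrt{\mathcal E})=\tfrac32v^2-\mathcal E+O(\sqrt{\mathcal E}),$$
and $\mathbb E\Delta(\mathcal E^{\gamma-2})=O\big(\mathcal E^{\gamma-3}(1+\chi\sqrt{\mathcal E})\big)$. The product rule for increments therefore gives
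$$\mathbb E\Delta(yv\,\mathcal E^{\gamma-2})=\mathcal E^{\gamma-1}\Big(\frac{3v^2}{2\mathcal E}-1+O(\chi)+o(1)\Big).$$

The terms in $v^2$ cancel in $V_{\theta,\gamma}$, leaving
$$PV_{\theta,\gamma}-V_{\theta,\gamma}=\gamma\mathcal E^{\gamma-1}\big(m_\theta+\tfrac{\gamma-1}3\bar\sigma^2+\kappa_\theta+O(\chi\mathcal E^{1/10})+o(1)\big).$$
The term $\kappa_\theta$ dominates the error containing $\chi$ and has the required sign. ∎

**Proof of Theorem 3.** The first hypothesis says that $m_2+r\bar\sigma^2/3<0$. By Lemma 5, the function $V=V_{2,1+r}$ satisfies
$$PV\le V-c(1+\|x\|^r)+C\mathbf 1_{\mathcal K}$$
for a compact set $\mathcal K$. Nondegenerate Gaussian noise makes the chain irreducible and aperiodic, with all compact sets small. For such a chain, this drift inequality implies that $\mathbb E(1+\|x_t\|^r)$ converges to a finite limit from every initial state [22, Theorem 14.0.1]. This proves the first implication.

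The second hypothesis says that $m_{-1}+r\bar\sigma^2/3>0$. Suppose that $\sup_t\mathbb E\|x_t\|^r<\infty$. Choose $0<r_1<r_2<r$ with $m_{-1}+r_1\bar\sigma^2/3>0$.

For every integer $j\ge1$, Markov's inequality gives $|q_{t+j}-q_t-jv_t|\le Cj^2$ with conditional probability at least $1/2$. Therefore, uniformly in $t$,
$$\mathbb P\big(|v_t|>(C+2)j\big)\le2\,\mathbb P\big(\max(|q_t|,|q_{t+j}|)>j^2\big)=O(j^{-2r}).$$
It follows that $\sup_t\mathbb E|\mathcal E(x_t)|^{r_2}<\infty$.

For $\eta>0$ define
$$W:=V_{-1,1+r_1}-\eta V_{2,1+r_2}-L'.$$
Its positive part $W_+$ is bounded. Choose $L'$, independently of $\eta$, so large that $W>0$ only where the estimates of Lemma 5 apply. On $\{W>0\}$ we have $PW_+-W_+\ge PW-W$, and elsewhere $PW_+-W_+\ge0$. Hence everywhere
$$PW_+-W_+\ge c\,\mathbf 1_{\{W>0\}}-C\eta(1+|\mathcal E|)^{r_2},$$
with $c,C$ independent of $\eta$.

For all small $\eta$, the set $\{W>0\}$ contains one fixed ball. The laws of $x_t$ are tight and the noise is nondegenerate Gaussian, so $x_t$ lies in this ball with probability bounded below, uniformly in $t\ge1$. For small $\eta$, the expectation $\mathbb EW_+(x_t)$ then increases by a fixed positive amount at every step. This contradicts the boundedness of $W_+$. ∎
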